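# A computer-free proof of the all-net theorem for simplices and orthoplexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devadoss and Harvey proved that every ridge unfolding of a regular simplex or of the 4-orthoplex is a net, and that this fails for the $n$-orthoplex when $n\ge5$. Both orthoplex results relied on a computer. We give a proof that can be checked by hand. For $n\ge5$, one mirror-symmetric path of facets works in every dimension. For $n=4$, we cut a path at its rarest direction, which reduces the problem to the 19 paths in the ordinary cube.

## 1. Introduction

A *ridge unfolding* of a convex $n$-polytope is obtained by choosing a spanning tree of its facet adjacency graph and developing the facets into $\mathbb R^{n-1}$ along that tree. It is a *net* if the developed facets have disjoint interiors. The polytope is *all-net* if every ridge unfolding is a net. The *$n$-orthoplex* is $\operatorname{conv}(\pm e_1,\dots,\pm e_n)$.

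**Theorem** (Devadoss–Harvey [2]).

* **(a)** *The regular $n$-simplex is all-net for every $n\ge2$.*
* **(b)** *The 4-orthoplex is all-net.*
* **(c)** *For every $n\ge5$, the $n$-orthoplex is not all-net.*

**Previous work.** Horiyama and Shoji [5] showed that the Platonic solids are all-net. DeSplinter, Devadoss, Readyhough and Wimberly [1] did the same for cubes of every dimension. Devadoss, Harvey and Richter [3] recently completed the classification of regular polytopes: the 24-cell, 120-cell and 600-cell are not all-net. They cite [2] for the theorem above, and I know of no other proof of (b) or (c).

In [2], part (b) is proved by inspecting 66 chains of nine tetrahedra, extending shorter chains to these, and generating all longer chains by computer to test their centroid distances. Part (c) uses four different chains, numerical centroid tests for $5\le n\le9$, and the graphs of five computer-calculated polynomials for $n\ge10$.

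**What is new.** The contribution is the proofs of (b) and (c).

* For (c), a single path serves for all $n\ge5$. Its symmetry reduces overlap to finding one negative term in a 13-step recurrence.
* For (b), no paths in the 4-cube are enumerated. We use a 19-row table, in which each row comes from an earlier one by a single step of the same recurrence, followed by a short case analysis.

All the required calculations appear below, and no outside result is used. The proof of (a) is that of [2], included for completeness. The encoding by words also follows [2], and the reflection rule (1) is classical (see [4]). Palindromic words and their mirror planes were used by Elgersma and Wagon [4] to construct non-overlapping chains of tetrahedra. Here we use them to force an overlap.

## 2. Chains, and the proof of (a)

Scale all edges to length 1, and label the vertices of a regular $(n-1)$-simplex $T_0$ by $1,\dots,n$. *Step $i$* replaces vertex $i$ by its mirror image in the opposite face, keeping the label $i$. A word of length $m$ thus defines a *chain* of simplices $T_0,\dots,T_m$. Any two facets in an unfolding of a simplex or orthoplex are the ends of such a chain, obtained by following the tree.

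The midpoint of the old and new vertex is the centroid of the opposite face. So if an affine function has values $f_1,\dots,f_n$ at the vertices, step $i$ acts by

$$f_i\ \longmapsto\ x\sum_{j\ne i}f_j-f_i,\qquad x=\frac2{n-1}. \tag{1}$$

**Proof of (a).** Consider a path of facets opposite the distinct vertices $p_0,\dots,p_m$. It discards $p_1,\dots,p_m$ in turn, so its word has no repeated letter. Take the affine function that is $-1$ at the first discarded vertex and $0$ at the other vertices of $T_0$. The first step changes $-1$ to $1$, and each later step changes a $0$ to a positive number. The function is therefore $\le0$ on $T_0$ and $\ge0$ on $T_m$. ∎

For the orthoplex, give $\pm e_i$ the label $i$. Facets correspond to choices of signs, hence to vertices of the $n$-cube, which we write as subsets of $\{1,\dots,n\}$. Step $i$ adds or removes $i$. A word is *valid* if its walk in the cube repeats no vertex. Valid words are exactly the words of paths in unfoldings, because every path extends to a spanning tree.

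## 3. Proof of (c)

The word
$$W=1\,2\,3\,4\,1\,2\,1\,4\,1\,2\,3\,4\,1$$
is valid. Omitting braces, it visits the sets
$$\varnothing,\ 1,\ 12,\ 123,\ 1234,\ 234,\ 34,\ 134,\ 13,\ 3,\ 23,\ 2,\ 24,\ 124 .$$
Follow $W$ from each of the adjacent facets $\varnothing$ and $\{5\}$. The two paths are disjoint, so together they form one path, which we extend to a spanning tree.

Let $T_0$ be the facet $\varnothing$. Let $f$ be the affine function equal to $1/x$ at its vertex 5 and to $0$ at its other vertices. The two developed chains are mirror images in the hyperplane $f=0$. **It suffices to find a vertex of the first chain where $f<0$.** A simplex with such a vertex also contains vertex 5, so it has an interior point on the mirror. That point is also interior to its mirror image.

By (1), the values $f_1,\dots,f_4$ start at $0$ and evolve by
$$f_i\longmapsto 1+x\cdot(\text{sum of the other three})-f_i .$$

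**The case $n=5$.** Here $x=1/2$, and the successive new values are
$$1,\ \tfrac32,\ \tfrac94,\ \tfrac{27}8,\ \tfrac{57}{16},\ \tfrac{131}{32},\ \tfrac{147}{64},\ \tfrac{249}{128},\ \tfrac{729}{256},\ \tfrac{219}{512},\ \tfrac{1393}{1024},\ \tfrac{2811}{2048},\ -\tfrac{1095}{4096}.$$

**The case $n\ge6$.** Here $0<x\le2/5$, and we show that the eleventh new value is negative. Put $q=1+x$, and let $d_k$ be the change in value at the $k$-th step. The first four changes are $1,q,q^2,q^3$. If $j<k$ are consecutive occurrences of one letter, the recurrence gives
$$d_j+d_k=x(d_{j+1}+\dots+d_{k-1}),\quad\text{that is,}\quad d_j+\dots+d_k=q(d_{j+1}+\dots+d_{k-1}).$$
Hence
$$d_5=q^4-q-1,\qquad d_6=q^5-2q^2-q+1,\qquad d_8=xq\,d_6-q^3,\qquad d_6+\dots+d_{10}=q^2d_8 .$$
The eleventh new value is $d_3+d_{11}=xP$, where
$$\begin{aligned}P=d_4+d_5+q^2d_8&=q^9-q^8-2q^6+3q^4-q-1\\&=-1-4x^2+29x^4+58x^5+54x^6+28x^7+8x^8+x^9 .\end{aligned}$$
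The function $P/x^4$ is increasing for $x>0$, and $P=-60773/5^9$ at $x=2/5$. So $P<0$ on $(0,2/5]$. ∎

## 4. Proof of (b)

Now $n=4$ and $x=2/3$. We must show that the ends of a chain with a valid word have disjoint interiors.

### 4.1 Fans

A *fan* is a chain whose word is valid and omits the letter 4. All its tetrahedra share vertex 4, the *apex*.

For any word $w$ in $1,2,3$, start with the values $(0,0,0,1)$ and apply (1) along $w$. Write the result as $(\lambda(w),1)$, where $\lambda=(\lambda_1,\lambda_2,\lambda_3)$. A further step 4 would create a vertex with value
$$H(w)=\tfrac23(\lambda_1+\lambda_2+\lambda_3)-1 .$$
Cancelling two equal adjacent letters changes neither $\lambda$ nor $H$.

These values are heights above the face of the first tetrahedron opposite the apex, measured in altitudes. Step 4 moves the apex by twice the altitude vector of the last tetrahedron. Thus
$$H(w)=1-2\cos\theta(w)\in[-1,3], \tag{2}$$
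where $\theta(w)$ is the angle between the altitudes from the apex in the first and last tetrahedra.

Up to renaming letters, there are 19 nonempty valid words in $1,2,3$. The table lists them in depth-first order. The entry produced by the last letter is in bold and is also given exactly. Decimals are rounded.

| $w$ | $\lambda_1$ | $\lambda_2$ | $\lambda_3$ | new entry | $H(w)$ |
|:--|--:|--:|--:|--:|--:|
| 1 | **0.667** | 0 | 0 | 2/3 | −5/9 |
| 12 | 0.667 | **1.111** | 0 | 10/9 | 5/27 |
| 121 | **0.741** | 1.111 | 0 | 20/27 | 19/81 |
| 1213 | 0.741 | 1.111 | **1.901** | 154/81 | 1.502 |
| 12131 | **1.934** | 1.111 | 1.901 | 470/243 | 2.298 |
| 121312 | 1.934 | **2.112** | 1.901 | 1540/729 | 2.965 |
| 1213121 | **1.408** | 2.112 | 1.901 | 3080/2187 | 2.615 |
| 12132 | 0.741 | **1.317** | 1.901 | 320/243 | 1.639 |
| 121321 | **2.071** | 1.317 | 1.901 | 1510/729 | 2.526 |
| 1213212 | 2.071 | **1.998** | 1.901 | 4370/2187 | 2.980 |
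| 123 | 0.667 | 1.111 | **1.852** | 50/27 | 1.420 |
| 1231 | **1.975** | 1.111 | 1.852 | 160/81 | 2.292 |
| 12312 | 1.975 | **2.107** | 1.852 | 512/243 | 2.956 |
| 123121 | **1.331** | 2.107 | 1.852 | 970/729 | 2.526 |
| 12313 | 1.975 | 1.111 | **0.872** | 212/243 | 1.639 |
| 1232 | 0.667 | **1.235** | 1.852 | 100/81 | 1.502 |
| 12321 | **2.058** | 1.235 | 1.852 | 500/243 | 2.429 |
| 123212 | 2.058 | **2.038** | 1.852 | 1486/729 | 2.965 |
| 1232123 | 2.058 | 2.038 | **1.545** | 3380/2187 | 2.761 |

Call such a word *full* if it uses all three letters. **Every full word has $H>1.41$.** The other words are $1$, $12$ and $121$, up to renaming.

We also have
$$5\lambda_i(1v)\ \ge\ 3\lambda_i(v)\ \ge\ 0\qquad\text{whenever $1v$ is valid.} \tag{3}$$
This is clear if $i$ does not occur in $v$. Otherwise we may assume that $v$ ends in $i$, so that both entries are bold. All the $\lambda_i$ are below $2.12$, so only rows with a bold entry below $1.3$ need checking. These are $1v=12,\ 121,\ 1232,\ 12313$, where the ratios $\lambda_i(1v)/\lambda_i(v)$ are $\frac53,\frac23,\frac53,\frac{53}{75}$.

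**Lemma.** *Any two vertices of a fan are at distance at least 1.*

*Proof.* Let $y,y'$ be vertices with no tetrahedron in common, and let $z$ be the apex. After shortening the fan and renaming, its word is $1v$, its first step discards $y$, and $y'$ is vertex $i$ of its last tetrahedron.

The affine function $|p-y|^2-|p-z|^2$ starts with the values $(-1,0,0,1)$. After the first step they are
$$(\tfrac53,0,0,1)=\tfrac52(\lambda(1),1)-\tfrac32(0,0,0,1).$$
By linearity and (3), $|y'-y|^2-1=\frac52\lambda_i(1v)-\frac32\lambda_i(v)\ge0$. ∎

### 4.2 Cutting at the rarest letter

A nonempty valid word using $r\le4$ different letters has length at most $2^r-1<4r$. So some letter, which we rename 4, occurs exactly $k\in\{1,2,3\}$ times. The word is
$$s\,4\,u,\qquad s\,4\,u\,4\,v,\qquad\text{or}\qquad s\,4\,u\,4\,v\,4\,t .$$
Accordingly the chain $T_0,\dots,T_m$ splits into fans $F_0,\dots,F_k$, with apices $z_0,\dots,z_k$.

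Ignoring the fourth coordinate, each fan traces a path in the 3-cube, starting where the previous one ends. The paths of $F_j$ and $F_{j+2}$ are disjoint, since these fans lie in the same half of the 4-cube. We let the path of $u$ start at $\varnothing$. Then

> $(*)$ The path of $v$ avoids $\varnothing$. If $k=3$, the path of $t$, which includes the endpoint of $v$, avoids the path of $u$.

To measure distances we use the affine functions
$$\varphi_j(p)=\tfrac38\bigl(|p-z_0|^2-|p-z_j|^2\bigr).$$
The functions $\varphi_j$ and $\varphi_{j+1}$ agree on the triangle between $F_j$ and $F_{j+1}$. Since $|z_j-z_{j+1}|^2=\frac83$, we also have $\varphi_{j+1}(z_{j+1})=\varphi_j(z_{j+1})+1$.

As $\varphi_0=0$, the function $\varphi_1$ has values $(0,0,0,1)$ on the first tetrahedron of $F_1$ and $(\lambda(u),1)$ on the last. Hence $\varphi_2$ has values $(\lambda(u),1)+H(u)(0,0,0,1)$ on the first tetrahedron of $F_2$. By linearity, its values at vertices $1,2,3$ of the last tetrahedron of $F_2$ are
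$$\lambda(uv)+H(u)\lambda(v). \tag{4}$$
In the same way,
$$|z_0-z_2|^2=\tfrac83\bigl(1+H(u)\bigr),\qquad |z_0-z_3|^2=\tfrac83(1+K),\qquad K:=H(uv)+H(u)H(v). \tag{5}$$

We use two tests for non-overlap.

**Distance test.** *If a vertex of $T_0$ and a vertex of $T_m$ are more than 2 apart, then $T_0\cap T_m=\varnothing$.*

This holds because both tetrahedra have diameter 1. By (5), the test applies if $k=2$ and $H(u)>\frac12$, or if $k=3$ and $K>\frac12$.

**Lens test.** *If $F_0$ and $F_k$ share a vertex and $|z_0-z_k|^2>3$, then the plane $\varphi_k=0$ separates $T_0$ from $T_m$.*

Indeed, the closed unit balls about $z_0$ and $z_k$ meet in a lens of diameter less than 1. The lens contains the shared vertex, so by the Lemma it contains no other vertex of $F_0$ or $F_k$. Every other vertex of these fans is therefore strictly closer to its own apex than to the other one.

By (5), the distance condition in the lens test is $H(u)>\frac18$ for $k=2$, and $K>\frac18$ for $k=3$.

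### 4.3 One or two occurrences

If $k=1$, then $\varphi_1\ge0$ on $T_m$, because $\lambda(u)\ge0$. The same argument for the reversed chain gives $\varphi_1\le0$ on $T_0$.

Let $k=2$. If $u$ is full, the distance test applies. If $u$ is $12$ or $121$, then $F_0$ and $F_2$ share vertex 3 and $H(u)>\frac18$, so the lens test applies.

If $u=1$, then $1v$ is valid by $(*)$. The vector (4) is $\lambda(1v)-\frac59\lambda(v)$, which is nonnegative by (3). Thus $\varphi_2\ge0$ on $T_m$, and by reversal $\varphi_2\le0$ on $T_0$.

### 4.4 Three occurrences

We are done whenever $K>\frac12$. If $u$ and $v$ are both full, then $K>-1+1.41^2>\frac12$. Otherwise, after reversing the chain and renaming if necessary, $u\in\{1,12,121\}$ and $v$ is at least as long as $u$.

A vertex $y\ne z_j$ of $F_j$ has $\varphi_j(y)=\frac38(|y-z_0|^2-1)$. So $\varphi_j(y)\ge-\frac38$ always, and $\varphi_j(y)>\frac98$ means $|y-z_0|>2$.

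**Case $u=1$.** By $(*)$ the word $1v$ is valid, and $K=H(1v)-\frac59H(v)$. If $H(1v)>2.29$, then $K>2.29-\frac53>\frac12$. The remaining rows of the table give:

| $v$ | 2 | 21 | 2132 | 213 | 23 | 232 | 2313 |
|:--|--:|--:|--:|--:|--:|--:|--:|
| $K$ | 40/81 | 32/243 | 0.37 | 0.71 | 1.32 | 1.37 | 0.80 |

For $v=2$ and $v=21$, the fans $F_0,F_3$ share vertex 3 and $K>\frac18$, so the lens test applies.

The path of $v=2132$ contains all three neighbours of $\varnothing$, so $s$ is empty. Vertex 2 of $T_0$ therefore belongs to the first tetrahedron of $F_2$. In the reversed chain its $\varphi_1$-value is $\lambda_2(2312)=\frac{160}{81}>\frac98$. So it is more than 2 from $z_3$, and the distance test applies.

**Case $u=12$.** Here $H(u)H(v)>0$, so we are done if $uv$ cancels to a full valid word. If the path of $v$ avoids $\{1\}$, then $uv$ itself is valid, and it is full because its length is at least 4. Otherwise $(*)$ forces that path to begin $\{1,2\},\{1\},\{1,3\}$. Then $v=23v'$, and $uv$ cancels to the valid word $13v'$. This is full unless $v=23$ or $v=231$.

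For these two words $K>0$. By (4), the values of $\varphi_3$ at vertices 2 and 3 of the first tetrahedron of $F_3$ are $\frac{10}{81}$ and $\frac{320}{243}>1.3$. If $t$ has no letter 3, this vertex 3 belongs to $T_m$, and the distance test applies.

The path of $t$ starts at $\{1,3\}$ or $\{3\}$ and avoids $\varnothing,\{1\},\{1,2\}$. So a letter 3 can only be its final step, from $\{2,3\}$ to $\{2\}$. In that event $t$ contains exactly one letter 2. The vertex created by that letter belongs to $T_m$ and has
$$\varphi_3>\tfrac23\bigl(-\tfrac38+1.3+1\bigr)-\tfrac{10}{81}>\tfrac98 ,$$
so again the distance test applies.

**Case $u=121$.** Again $H(u)H(v)>0$. The path of $u$ covers all four sets not containing 3. By $(*)$, the letter 3 therefore occurs an odd number of times in $v$.

Suppose it occurs once. Then $v$ is $3v'$, $13v'$ or $123v'$, and $uv$ cancels to the valid word $1213v'$, $123v'$ or $13v'$ respectively. The first two are full. In the third case $v$ is full, so $K>\frac5{27}+\frac{19}{81}\cdot1.41>\frac12$.

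Suppose it occurs at least three times. The table gives $H(v)>2.29$. By (2), $\theta(v)>130^\circ$ and $\theta(u)<70^\circ$. The triangle inequality for angles gives $\theta(uv)>60^\circ$, so $H(uv)>0$ and $K>\frac{19}{81}\cdot2.29>\frac12$.

This proves (b) and completes the proof of the theorem. ∎

**Remark (no accidental touching).** The proofs of (a) and (b) also show that $T_0\cap T_m$ is exactly the face spanned by the vertices that are never replaced. So the theorem holds as well if a net is required to be an embedding of the cut-open boundary.

In (a), the separating function is positive at every new vertex. In (b), the distance test gives disjointness. In every other case, a vertex of $T_0$ or $T_m$ lies on the separating plane only if it is shared by $F_0$ and $F_k$. This was shown for the lens test, and in §4.3 it follows from $\frac59<\frac35$ and the positivity of the bold entries. The shared vertices lie in one tetrahedron, so $T_0\cap T_m$ is the intersection of two faces of that tetrahedron, which is their common face.

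## References

1. K. DeSplinter, S. L. Devadoss, J. Readyhough and B. Wimberly, *Unfolding cubes: nets, packings, partitions, chords*, arXiv:2007.13266 (2020).
2. S. L. Devadoss and M. Harvey, *Unfoldings and nets of regular polytopes*, Comput. Geom. 111 (2023), 101977; arXiv:2111.01359. The comparison in §1 refers to the arXiv version.
3. S. L. Devadoss, M. Harvey and D. Richter, *Unfolding overlaps of the exceptional regular polytopes*, arXiv:2608.30285 (2026).
4. M. Elgersma and S. Wagon, *The quadrahelix: a nearly perfect loop of tetrahedra*, arXiv:1610.00280 (2016).
5. T. Horiyama and W. Shoji, *Edge unfoldings of Platonic solids never overlap*, Proc. Canadian Conference on Computational Geometry (2011).
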